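\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\MD}{{\mathbb M}_D}
\newcommand{\ys}{{\mathcal Y}}
\newcommand{\vs}{{\mathcal V}}
\newcommand{\e}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[2]{\vskip8pt\noindent Step #1 -- {\sf #2.}}

\title[Optimal lower bounds in plasticity]{Optimal lower bounds for perfectly plastic and power-law composites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least dissipation that a three-dimensional periodic mixture of two von Mises materials can produce under a given strain rate, when the volume fractions are prescribed and the ratio of the yield stresses is at least $2/\sqrt3$. The bound is explicit and defines a yield surface lying between those of von Mises and Tresca. We also find the optimal lower bound for rigid inclusions in an incompressible power-law matrix, for every exponent. For ratios below $2/\sqrt3$ we prove that the Reuss bound is optimal in pure shear only, but we do not identify the optimal bound for all strain rates.
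\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Introductory remarks}
A mixture of two rigid, perfectly plastic materials is at least as strong as its weaker constituent. This is the Reuss, or Sachs, bound (see \cite{BH}). One would like to know how much more can be guaranteed from the volume fractions alone. In pure shear nothing more can be, because a layer of the weak phase, however thin, accommodates the whole motion. The elementary bound is likewise optimal in the scalar model \cite{GNP}. In three dimensions, however, most incompressible strain rates are not shears, and no single family of layers can accommodate a uniaxial extension.

For linear incompressible phases the corresponding question was answered by Kohn and Lipton \cite{KL}. The nonlinear theory is much less complete. For potentials with subquadratic growth, comparison with a linear composite \cite{TW85,PC,Su} bounds the dissipation from above only; see the survey \cite{PCS}. Lower bounds have been obtained with nonlinear comparison media \cite{TW98}, and the translation method has been applied to planar nonlinear conductors \cite{Pe}. We are not aware of an optimal lower bound for three-dimensional power-law or von Mises phases outside the linear case and that of pure shear. In perfect plasticity we know of no explicit improvement of the Reuss bound that holds for all geometries.

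The difficulty is twofold. The translation method (see \cite{Mi}) calls for a quasiconvex function lying below the potential, and the quadratic forms of the linear theory grow too fast. Furthermore, nearly optimal strain rates oscillate and concentrate at the same time. Concentration alone is known to lead to Tresca's criterion (see \cite{BIR}, and \cite{GR} for a general theory), but this only describes a vanishing amount of weak phase.

We solve the problem at all volume fractions. Up to sign, a strain rate has eigenvalues $p,q,-p-q$ with $p\ge q\ge0$. Let the two phases dissipate $\alpha\sqrt{p^2+pq+q^2}$ and $\beta\sqrt{p^2+pq+q^2}$, with $\beta\ge2\alpha/\sqrt3$, and let $f$ be the fraction of the weaker one. We prove in Theorem \ref{thm:plastic} that the infimum of the homogenized dissipation over all periodic geometries is $\alpha h_f(p,q)$, where
\begin{equation}\label{eq:hf}
h_f(p,q):=
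\begin{cases}
(1-f)p+\sqrt{f^2p^2+fpq+q^2}&\text{if }q\le fp,\\[1mm]
p+q-(2-\sqrt3)\sqrt{fpq}&\text{if }q\ge fp.
\end{cases}
\end{equation}
In particular, the tensile strength of the mixture is at least $\big(2-(2-\sqrt3)\sqrt f\big)/\sqrt3$ times that of the weak phase, and this factor cannot be improved. Theorems \ref{thm:thin} and \ref{thm:thick} give the optimal lower bound for rigid inclusions in a power-law matrix with any exponent $m>1$.

The lower bounds are obtained by slicing the body along a principal plane of the strain rate. On each slice we use the recent theorem of Agazzi et al.\ \cite{Ag} on the quasiconvexity of a function found by Burkholder \cite{Bu} and \v Sver\'ak \cite{Sv}. That function is quadratic near the origin and grows linearly. Our task is to build from it a function which stays below the potential and is exact on a laminate. For $m\le2$ the laminate consists of pure phases joined by finely layered regions, an arrangement of the kind introduced by Sigmund \cite{Si} in linear elasticity. For $m>2$ it is an infinite-rank laminate, of the kind studied in \cite{Id}. As in \cite{KS}, the volume constraint is handled through a Lagrange multiplier.

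Two limitations should be kept in mind. As in \cite{KL}, the optimal geometry depends on the strain rate, so that the bounds hold for isotropic composites but need not be optimal among those. Also, the range $\alpha<\beta<2\alpha/\sqrt3\simeq1.155\,\alpha$ is only partly resolved.

Section \ref{sec:setting} describes the cell problems and the laminates. Section \ref{sec:bounds} opens with the slicing argument and then establishes the three theorems. Section \ref{sec:strength} computes the set of stresses that all mixtures can carry and discusses low contrasts. An algebraic inequality is postponed to the Appendix.

\subsection{Notation}
\vskip6pt\noindent{\bf Matrices.}
$\MD$ is the space of symmetric, trace-free $3\times3$ matrices, with the norm $\|\xi\|:=(\frac12\,\xi:\xi)^{1/2}$. We write $c\odot n:=\frac12(c\otimes n+n\otimes c)$ and $s_+:=\max\{s,0\}$. For $(p,q)\in\R^2$ we set
$$
N(p,q):=\|\diag(p,q,-p-q)\|=\sqrt{p^2+pq+q^2},
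$$
so that
\begin{equation}\label{eq:N}
N(p,q)\ge p+\tfrac12q,\qquad N(p,q)\ge\tfrac{\sqrt3}2(p+q).
\end{equation}
Subscripts $p,q$ denote partial derivatives.

\vskip6pt\noindent{\bf Periodic fields.}
$\ys:=\R^3/\Z^3$ is the unit torus and $|S|$ is the Lebesgue measure of $S$. The symmetrized gradient of $v$ is $Ev$. The incompressible periodic velocities form the space
$$
\vs:=\{v\in L^1(\ys;\R^3):\ Ev\in L^1(\ys;\MD)\}.
$$

\section{Two-phase incompressible composites}\label{sec:setting}

\subsection{The cell problems}
Fix $f\in(0,1)$. The strong phase occupies a measurable set $S\subset\ys$ with $|S|=1-f$. Nothing else is assumed about $S$.

\vskip6pt\noindent{\sf Perfectly plastic phases.}
For $0<\alpha<\beta\le+\infty$, the homogenized dissipation at $\xi\in\MD$ is (see \cite{BS,PCS})
$$
H_S(\xi):=\inf_{v\in\vs}\Big\{\alpha\int_{\ys\setminus S}\|\xi+Ev\|\,dy+\beta\int_S\|\xi+Ev\|\,dy\Big\},
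$$
with the convention $\infty\cdot0=0$.

\vskip6pt\noindent{\sf Rigid inclusions in a power-law matrix.}
For $m\ge1$ we set $k:=m-1$ and
$$
W_S(\xi):=\inf\Big\{\frac1m\int_{\ys}\|\xi+Ev\|^m\,dy:\ v\in\vs,\ \ \xi+Ev=0\text{ a.e.\ on }S\Big\}.
$$

We wish to compute
$$
H_{min}(\xi):=\inf_{|S|=1-f}H_S(\xi),\qquad W_{min}(\xi):=\inf_{|S|=1-f}W_S(\xi).
$$
All these functions are even. We therefore assume from now on that
\begin{equation}\label{eq:xi}
\xi=\diag(p,q,-p-q),\qquad p\ge q\ge0,
\end{equation}
in an orthonormal basis $e_1,e_2,e_3$, which need not be aligned with $\Z^3$.

\subsection{Laminates}
By a {\it laminate} we mean a probability measure on $\R^2$ obtained from the Dirac mass at $(p,q)$ in finitely many steps. Each step replaces an atom by two atoms which have the same total mass and barycenter as that atom and differ in one coordinate only.

\begin{lemma}[\bf Realization of laminates]\label{lem:real}
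Let $\nu_n$ be laminates such that $\nu_n(\{0\})\to1-f$ and $\frac1m\int N^m\,d\nu_n\to W$. Then $W_{min}(\xi)\le W$. If $m=1$, then also $H_{min}(\xi)\le\alpha W$, whatever $\beta$.
\end{lemma}

\begin{proof}
We identify $(p',q')\in\R^2$ with $\diag(p',q',-p'-q')$.

\step{1}{One laminate}
A change of one coordinate is a multiple of $(e_i+e_3)\odot(e_i-e_3)$ with $i=1$ or $2$. A splitting of an atom $\eta$ thus produces two atoms $\eta+t_\pm\,c\odot n$, with relative weights $\mu_\pm$, where $c,n$ are orthonormal and $\mu_+t_++\mu_-t_-=0$.

Let $U$ be a bounded open set and $\delta>0$. Choose a smooth $1$-periodic function $\chi$ such that $\chi''$ lies between $t_-$ and $t_+$ and equals $t_\pm$ on open sets of relative measure at least $\mu_\pm-\delta$. Choose $\zeta\in C_c^\infty(U;[0,1])$ equal to $1$ on an open set of measure at least $(1-\delta)|U|$. The field
$$
v_j:=(c\otimes n-n\otimes c)\nabla\big(j^{-2}\zeta(y)\,\chi(j\,n\cdot y)\big)
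$$
is divergence free, and $Ev_j=\zeta\,\chi''(j\,n\cdot y)\,c\odot n+O(1/j)$. The error vanishes in the interior of $\{\zeta=1\}$. For large $j$, the strain rate $\eta+Ev_j$ is thus bounded independently of $\delta$, and equals $\eta+t_\pm c\odot n$ on open sets of measure at least $(\mu_\pm-3\delta)|U|$.

We repeat the construction in those open sets. For any laminate $\nu$ and any $\delta'>0$, this yields a divergence-free $v\in C_c^\infty(U;\R^3)$ such that $\xi+Ev=0$ on an open subset of $U$ of measure at least $(\nu(\{0\})-\delta')|U|$, while
$$
\int_U\|\xi+Ev\|^m\,dy\le\Big(\int N^m\,d\nu+\delta'\Big)|U|.
$$

\step{2}{The volume fraction}
Split $(p,q)$ into $(R,q)$ and $(0,q)$, and the latter into $(0,R)$ and $(0,0)$. For large $R$ we get a laminate $\nu_*$ with $\nu_*(\{0\})>1-f$. Cut the unit cube into two boxes of volumes $1-\e$ and $\e$, and apply Step 1 to $\nu_n$ in the first and to $\nu_*$ in the second. If $n$ is large and $\delta'$ is small, $\xi+Ev$ vanishes on an open set of measure larger than $1-f$. We take for $S$ any subset of that set with $|S|=1-f$. Letting $\delta'\to0$, $n\to\infty$ and finally $\e\to0$ proves both assertions.
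\end{proof}

\begin{remark}
By Vitali's covering theorem, $S$ can be taken to be a finite union of disjoint closed balls. The bounds below thus remain optimal among suspensions of spheres of unrestricted sizes.\hfill\P
\end{remark}

\begin{remark}[\bf Pure shear]\label{rem:shear}
If $q=0$, split $(p,0)$ into $(p/f,0)$ and $(0,0)$. Lemma \ref{lem:real} and Jensen's inequality give $H_{min}(\xi)=\alpha p$ and $W_{min}(\xi)=f^{-k}p^m/m$. These are the Reuss bounds.\hfill\P
\end{remark}

\section{The optimal bounds}\label{sec:bounds}

\subsection{Planar translations}
We regard a function $F(p,q)$ defined on $\{p\ge q\}$ as a function of the symmetric $2\times2$ matrices with eigenvalues $p\ge q$.

\begin{definition}[\bf Translations]
A continuous function $F$ on $\{p\ge q\}$ is a translation if
$$
\int_{(0,1)^2}F(A+Eu)\,dy\ge F(A)
$$
for every symmetric $2\times2$ matrix $A$ and every smooth $\Z^2$-periodic $u:\R^2\to\R^2$.
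\end{definition}

Translations form a convex cone. It contains the constants, $\pm(p+q)$ and $p-q$, all of which are convex in $A$. Our non-convex examples derive from the following result, which is \cite[Theorem 1]{Ag}. Write a real $2\times2$ matrix as the map $Gz=a_+z+a_-\bar z$ of the complex plane, so that $\det G=|a_+|^2-|a_-|^2$.

\begin{theorem}[\bf Agazzi et al.]\label{thm:L}
The function
$$
L(G):=\begin{cases}|a_+|^2-|a_-|^2&\text{if }|a_+|+|a_-|\le1,\\ 2|a_+|-1&\text{otherwise}\end{cases}
$$
satisfies $\int_{(0,1)^2}L(G+\nabla u)\,dy\ge L(G)$ for every $G$ and every smooth $\Z^2$-periodic $u:\R^2\to\R^2$.
\end{theorem}

\begin{lemma}\label{lem:transl}
For $\lambda>0$ and $s\in\R$, the following functions are translations:
$$
\Gamma_\lambda(p,q):=\tfrac\lambda2(p-q)+q_+(\lambda-p)_+,\qquad
\Lambda_s(p,q):=(p-s)(q-s)_+-pq.
$$
\end{lemma}

\begin{proof}
If the symmetric part of $G$ has eigenvalues $\mu_1\ge\mu_2$, then $|a_-|=\frac12(\mu_1-\mu_2)$ and $\operatorname{Re}a_+=\frac12(\mu_1+\mu_2)$.

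Composing with a reflection of the target exchanges $|a_+|$ and $|a_-|$. Theorem \ref{thm:L} therefore also holds for
$$
\tilde L(G):=2|a_-|-1+\big((1-|a_-|)_+^2-|a_+|^2\big)_+ .
$$
This function is non-increasing in $|a_+|$, so it does not decrease when $G$ is replaced by its symmetric part. Its restriction to symmetric matrices, which equals $\mu_1-\mu_2-1+(1-\mu_1)_+(1+\mu_2)_+$, is thus a translation. Now $\Gamma_\lambda(A)=\frac{\lambda^2}4\big(\tilde L(\frac2\lambda A-I)+1\big)$.

Since the determinant is a null Lagrangian, Theorem \ref{thm:L} holds for
$$
(L-\det)(G)=(|a_-|+|a_+|-1)_+\,(|a_-|-|a_+|+1).
$$
As $\e\searrow0$, $\e^{-2}(L-\det)(I-\e G)$ converges locally uniformly to $\mu_1(-\mu_2)_+$, which is consequently a translation. Shifting by $sI$, so is $(p-s)(s-q)_+=\Lambda_s(p,q)+s(p+q)-s^2$.
\end{proof}

For $\gamma>0$ we set
\begin{equation}\label{eq:g}
g(p,q):=\frac1mN(p,q)^m+\gamma,\qquad
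(r,a):=\begin{cases}(+\infty,1)&\text{if }m=1,\\ \big((m\gamma/k)^{1/m},(m\gamma/k)^{k/m}\big)&\text{if }m>1.\end{cases}
\end{equation}
Thus $\gamma=kr^m/m$ and $a=r^k$ when $m>1$. By Young's inequality and \eqref{eq:N},
\begin{equation}\label{eq:young}
g\ge aN\ge a(p+\tfrac12q),\qquad\text{and }g=aN\text{ if and only if }N=r.
\end{equation}

\begin{proposition}[\bf Slicing]\label{prop:slice}
Let $F$ be a translation such that $|F|\le C(1+N^m)$, $F(0,0)=0$ and $F\le g$. Then, for $\xi$ as in \eqref{eq:xi},
$$
W_{min}(\xi)\ge F(p,q)-\gamma f.
$$
If $m=1$ and $\alpha F\le\beta N$, then also $H_{min}(\xi)\ge\alpha(F(p,q)-\gamma f)$.
\end{proposition}

\begin{proof}
We use coordinates along $e_1,e_2,e_3$ and denote by $\eta'$ the upper left $2\times2$ block of $\eta\in\MD$. We claim that, if $v\in\vs$ and $\eta:=\xi+Ev\in L^m$,
\begin{equation}\label{eq:slice}
\int_\ys F(\eta')\,dy\ge F(\xi')=F(p,q).
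\end{equation}
In view of the growth of $F$ we may mollify, and so assume that $v$ is smooth. For large $R$, take a cut-off function $\zeta\in C_c^\infty((0,R)^2;[0,1])$ with $\zeta=1$ on $(1,R-1)^2$ and $|\nabla\zeta|\le4$. For fixed $y_3$, the field $u:=\zeta\,(v_1,v_2)$ extends to a smooth $R\Z^2$-periodic field, and $\xi'+Eu=\eta'$ on $(1,R-1)^2$. Since $v$ and $\nabla v$ are bounded, we get after rescaling
$$
\int_{(0,R)^2}F(\eta')\,dy_1dy_2\ge R^2F(\xi')-C'R,
$$
with $C'$ independent of $R$ and $y_3$. Integrate over $y_3\in(0,R)$ and divide by $R^3$. The averages of a periodic function over large cubes tend to its mean whatever their orientation, and \eqref{eq:slice} follows.

If $\eta'$ has eigenvalues $p',q'$, then $\eta_{33}=-p'-q'$, whence $N(p',q')\le\|\eta\|$. Consequently $F(\eta')\le\frac1m\|\eta\|^m+\gamma$ on $\ys\setminus S$. On $S$ we have $F(\eta')=0$ in the rigid case and $\alpha F(\eta')\le\beta\|\eta\|$ in the plastic case. It remains to insert these estimates in \eqref{eq:slice}.
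\end{proof}

\subsection{Perfect plasticity and shear thinning}\label{sub:thin}
In this subsection $1\le m\le2$. Our goal is the following pair of results.

\begin{theorem}[\bf The weakest von Mises mixture]\label{thm:plastic}
If $\beta\ge2\alpha/\sqrt3$, then $H_{min}(\xi)=\alpha h_f(p,q)$, with $h_f$ given by \eqref{eq:hf}.
\end{theorem}

\begin{theorem}[\bf Shear-thinning matrices]\label{thm:thin}
Let $1<m\le2$ and $q>0$. For $Q\ge q$ set
\begin{equation}\label{eq:param}
P:=\max\{p,Q\},\qquad\rho:=N(P,Q),\qquad\omega:=\frac{pq}{PQ},\qquad z:=p+q-\omega(P+Q),
\end{equation}
and let $r$ be the unique solution in $(\rho,+\infty)$ of
$$
\frac km(r^m-\rho^m)=P\Big(r^k-\rho^{k-1}\big(P+\tfrac12Q\big)\Big).
$$
There exists $Q\ge q$ such that $\omega+z/r=f$, and for any such $Q$
$$
W_{min}(\xi)=\frac1m\big(\omega\rho^m+z\,r^k\big).
$$
\end{theorem}

The proofs rest on three lemmata, in which $p$ and $q$ are free variables. With the notation \eqref{eq:g}, set
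$$
K(p,q):=g(p,q)-q\,g_q(p,q)-ap.
$$
We call $(P,Q)$ a {\it contact pair} if $0<Q\le P<r$ and $K(P,Q)=0$. The last condition means that the tangent line to $g(P,\cdot)$ at $Q$ takes the value $aP$ at $0$.

\begin{lemma}\label{lem:pair}
Each $(P,Q)$ with $0<Q\le P$ is a contact pair for exactly one $\gamma>0$, which depends continuously on $(P,Q)$. For that $\gamma$, we have $r>N(P,Q)$ and $a>g_p(P,Q)$.
\end{lemma}

\begin{proof}
Let $\rho:=N(P,Q)>P$. At $(P,Q)$ we have $g_p=\rho^{k-1}(P+\frac12Q)<\rho^k$ and, by Euler's identity, $K=\gamma-\frac km\rho^m-P(a-g_p)$. If $m=1$ this gives $\gamma=P(1-g_p)>0$. If $m>1$, the equation $K=0$ reads
\begin{equation}\label{eq:J}
J(r):=\frac km(r^m-\rho^m)-P(r^k-g_p)=0.
\end{equation}
Since $J'(r)=kr^{k-1}(r-P)$, $J(\rho)<0$ and $J(+\infty)=+\infty$, there is exactly one root in $(P,+\infty)$. It is simple and larger than $\rho$.
\end{proof}

\begin{lemma}\label{lem:curve}
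Fix $\gamma>0$. There exists $t\in(0,r)$ such that the contact pairs form a smooth graph $\{(p,Q(p)):t\le p<r\}$, with $Q(t)=t$ and $Q(p)<p$ for $p>t$. The function $b(p):=g_q(p,Q(p))$ is convex on $[t,r)$, and
\begin{equation}\label{eq:b'}
b'(p)=-\frac{a-g_p(p,Q(p))}{Q(p)}<0.
\end{equation}
\end{lemma}

\begin{proof}
At points where $N(p,q)=1$ a computation gives
\begin{equation}\label{eq:hess}
g_{pp}=k+\tfrac34(1-k)q^2,\qquad g_{qq}=k+\tfrac34(1-k)p^2,\qquad g_{pq}=\tfrac k2-\tfrac34(1-k)pq,
\end{equation}
so that $g_{pp}g_{qq}-g_{pq}^2=3k/4$ there. By homogeneity, $K_q=-q\,g_{qq}<0$ whenever $p,q>0$. By \eqref{eq:young}, $K(p,0)>0$ for $0<p<r$. Such a $p$ is thus the first entry of a contact pair if and only if $K(p,p)\le0$, and the pair is then unique.

The function
$$
K(p,p)=\gamma+\Big(\frac1m-\frac12\Big)(\sqrt3\,p)^m-ap
$$
is convex and positive at $0$. If $m=1$ it tends to $-\infty$. If $m>1$ its value at $r$ is $\frac{r^m}m\big((1-\frac m2)3^{m/2}-1\big)$, which is negative because $(1-\frac m2)3^{m/2}$ decreases from $\sqrt3/2$ on $[1,2]$. It therefore has exactly one zero $t$ in $(0,r)$ and is negative on $(t,r)$. The implicit function theorem shows that $Q(\cdot)$ is smooth.

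Differentiating $g-Qb=ap$ along the graph gives $Qb'=g_p-a$, and \eqref{eq:b'} follows from Lemma \ref{lem:pair}. Differentiating once more and using $b'=g_{pq}+g_{qq}Q'$, we find
$$
Q\,g_{qq}\,b''=g_{pp}\,g_{qq}-(g_{pq}-b')^2 .
$$
Let $(P,Q)$ be a contact pair with $P>Q$. Multiplying $p,q,r$ by a factor $c>0$ and $\gamma$ by $c^m$ preserves contact pairs and the sign of $b''$. We may thus assume that $N(P,Q)=1$. With $T:=-2b'(P)$, \eqref{eq:hess} yields
$$
4Q\,g_{qq}\,b''(P)=3k-\big(2k-3(1-k)PQ\big)T-T^2 .
$$
The right-hand side is non-negative by Lemma \ref{lem:alg} in the Appendix.
\end{proof}

\begin{lemma}\label{lem:F}
For each contact pair $(P,Q)$ there are constants $M>0$, $B\in[a/2,a]$ and a Lipschitz translation $F$ with the following properties:
\begin{itemize}
\item[(a)] $F\le g$ and $F\le\max\{ap+Bq,\ a(p+\frac12q)\}\le\frac2{\sqrt3}\,aN$ on $\{p\ge q\}$;
\item[(b)] $F(p,q)=ap+Bq-Mpq$ for $0\le q\le p\le P$;
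\item[(c)] $F(P,Q)=g(P,Q)$, and $B=a$ if $P=Q$.
\end{itemize}
\end{lemma}

\begin{proof}
We first treat the pair $(t,t)$, then move along the graph.

\step{1}{The symmetric pair}
Set $M_0:=-b'(t)$. Since $g_p=g_q$ at $(t,t)$, \eqref{eq:b'} shows that the tangent line to $b$ at $t$ is $a-M_0p$. We claim that
\begin{equation}\label{eq:sym}
a(p+q)-M_0\,pq\le g(p,q)\qquad\text{for all }p,q\ge0.
\end{equation}
Fix $p+q=2s$, so that $N^2=4s^2-pq$. Because $m\le2$, the difference between the right and left sides of \eqref{eq:sym} is a concave function of $pq\in[0,s^2]$. At $pq=0$ it is non-negative by \eqref{eq:young}. At $pq=s^2$ it equals $g(s,s)+M_0s^2-2as$. This is a convex function of $s$ which vanishes at $s=t$ together with its derivative, since $g(t,t)=t(a+b(t))$ and $b(t)=a-M_0t$. The claim follows.

\step{2}{Definition of $F$}
Let $\ell(p)=B-Mp$ be the tangent line to $b$ at $P$. By Lemma \ref{lem:curve}, $M>0$ and
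\begin{equation}\label{eq:ell}
\ell\le b\ \text{ on }[t,r),\qquad\ell(p)\le a-M_0p\ \text{ on }[0,t].
\end{equation}
In particular $B\le a$, with equality if $P=Q$, that is, if $P=t$. Since $aP+Qb(P)=g(P,Q)$, \eqref{eq:young} gives $b(P)\ge a/2$. Hence $\ell(\lambda)=a/2$ for some $\lambda\ge P$, and $0<M\lambda=B-a/2\le a/2$. Define
$$
F:=a(p+\tfrac12q)+M\,q_+(\lambda-p)_+=M\Gamma_\lambda+\frac{3a}4(p+q)+\frac{a-2M\lambda}4(p-q).
$$
By Lemma \ref{lem:transl}, $F$ is a translation. It equals $ap+q\,\ell(p)$ on the triangle $0\le q\le p\le\lambda$, and $a(p+\frac12q)$ elsewhere. This proves (b) and (c). It also proves the second part of (a), in view of \eqref{eq:N} and $a/2\le B\le a$.

\step{3}{The inequality $F\le g$}
By \eqref{eq:young} we only have to consider $0<q\le p<\lambda$. If $p\le t$, we use \eqref{eq:sym} and \eqref{eq:ell}. If $t\le p<r$, the convex function $g(p,\cdot)$ lies above its tangent at $Q(p)$, so that
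$$
ap+q\,\ell(p)\le ap+q\,b(p)\le g(p,q).
$$
No other case occurs. Indeed, if $r<+\infty$, let $p\nearrow r$ in the last inequality. As $g(r,0)=ar$, letting $q\searrow0$ gives $\ell(r)\le g_q(r,0)=a/2$, that is, $\lambda\le r$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:plastic} and \ref{thm:thin}]
For the first theorem we take $m=1$, and we may assume $q>0$ by Remark \ref{rem:shear}. For $Q\ge q$, define $P,\rho,\omega,z$ by \eqref{eq:param}, and let $\gamma,r,a$ be associated with $(P,Q)$ through Lemma \ref{lem:pair}. Note that $z=p(1-q/Q)+q(1-p/P)\in[0,p+q]$. The function $Q\mapsto\omega+z/r$, where $z/r=0$ if $m=1$, is continuous. It equals $1$ at $Q=q$ and tends to $0$ at infinity, because $r>Q$. We fix $Q$ such that $\omega+z/r=f$ and set
$$
W:=\frac{\omega\rho^m}m+z\Big(a-\frac\gamma r\Big).
$$
Here $a-\gamma/r$ equals $1$ if $m=1$ and $r^k/m$ if $m>1$.

\step{1}{The lower bound}
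Let $F$ be given by Lemma \ref{lem:F}. By (b) and (c),
$$
\omega\,g(P,Q)+az=F(p,q)+(a-B)(q-\omega Q).
$$
The last term vanishes: either $P=Q$ and $B=a$, or $P=p$ and $\omega Q=q$. Thus $F(p,q)-\gamma f=W$. Proposition \ref{prop:slice} and (a) give $W_{min}(\xi)\ge W$, and also $H_{min}(\xi)\ge\alpha W$ if $m=1$ and $\beta\ge2\alpha/\sqrt3$.

\step{2}{The upper bound}
Split the first coordinate of $(p,q)$ into $0$ and $P$, then the second coordinate of both atoms into $0$ and $Q$. The atom $(P,Q)$ receives the mass $\omega$. Given $R\ge P$, split $(P,0)$ into $(R,0)$ and $(0,0)$, and split $(0,Q)$ into $(0,R)$ and $(0,0)$. The resulting laminate $\nu$ satisfies
$$
\nu(\{0\})=1-\omega-\frac zR,\qquad\int N^m\,d\nu=\omega\rho^m+zR^k .
$$
Take $R=r$ if $m>1$, and let $R\to\infty$ if $m=1$. Lemma \ref{lem:real} provides the reverse inequalities. This proves Theorem \ref{thm:thin}.

\step{3}{The explicit formula}
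If $m=1$, then $\omega=f$ and $W=fN(P,Q)+z$. When $q\le fp$ we find $(P,Q)=(p,q/f)$ and $z=(1-f)p$. When $q\ge fp$ we find $P=Q=\sqrt{pq/f}$ and $z=p+q-2\sqrt{fpq}$. In both cases $W=h_f(p,q)$.
\end{proof}

\begin{remark}[\bf The linear case]
If $m=2$, then $r=P+Q=(p+q)/f$ and $2W_{min}(\xi)=(p+q)^2/f-pq$. This is the bound of \cite{KL} when one phase is rigid.\hfill\P
\end{remark}

\begin{remark}[\bf Slip surfaces]
Theorem \ref{thm:plastic} is unchanged if $Ev$ is allowed to be an $\MD$-valued measure whose singular part $E^sv$ dissipates at least $\alpha\|E^sv\|(\ys)$. Indeed, $F(\eta')$ is the sum of a bounded continuous function of $\eta$ and of a sublinear function not exceeding $\|\eta\|$. Mollifying $v$ in \eqref{eq:slice}, we obtain $F(p,q)\le\int_\ys F(\eta')\,dy+\|E^sv\|(\ys)$, where $\eta$ is now the density of the absolutely continuous part of $\xi+Ev$.\hfill\P
\end{remark}

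\subsection{Shear thickening}
For $m>2$ the concavity used for \eqref{eq:sym} is lost. We superpose instead the functions $\Lambda_s$. Superpositions of rescaled copies of $L$ have been used in \cite{BM,DP} in connection with the Beurling--Ahlfors transform.

For $r>0$ and $0\le\phi\le\pi/6$ set
\begin{equation}\label{eq:spiral}
\rho:=r\exp\Big(-\int_0^\phi\frac{\cos\tau-\sqrt3\sin\tau}{\sqrt3\,k\cos\tau+\sin\tau}\,d\tau\Big),\qquad
P:=\frac{2\rho}{\sqrt3}\sin\Big(\frac\pi3-\phi\Big),\qquad Q:=\frac{2\rho}{\sqrt3}\sin\phi .
\end{equation}
Then $N(P,Q)=\rho$, $P-Q=2\rho\sin(\frac\pi6-\phi)$ and
$$
\frac{dQ}{d\phi}=2\rho\,\frac{k\cos^2\phi+\sin^2\phi}{\sqrt3\,k\cos\phi+\sin\phi}>0 .
$$
It follows that
$$
\theta(\phi):=\exp\Big(-\int_0^\phi\frac{2\,dQ}{P-Q}\Big)
$$
does not depend on $r$ and decreases from $1$ to $0$.

\begin{theorem}[\bf Shear-thickening matrices]\label{thm:thick}
Let $m>2$ and $q>0$. There exist $r>0$ and $\phi\in(0,\pi/6)$ such that $Q=q$ and $\theta(\phi)\frac{P-p}{P-q}=1-f$. For any such $r$ and $\phi$,
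$$
W_{min}(\xi)=\frac{\rho^m}m-(P-p)\rho^k\cos\phi+(1-f)\frac km\,r^m .
$$
\end{theorem}

\begin{proof}
The condition $Q=q$ determines $r$ in terms of $\phi$. Let $\phi_0\in(0,\pi/6]$ be the angle at which $P/Q=p/q$. Then $\theta(\phi)\frac{P-p}{P-q}$ tends to $1$ as $\phi\searrow0$ and to $0$ as $\phi\nearrow\phi_0$, so that it takes the value $1-f$. We fix the corresponding $r$, and with it $\gamma=kr^m/m$ and $a=r^k$.

\step{1}{The translation}
In this step $p,q$ are free variables. We parametrize the curve \eqref{eq:spiral} by $s=Q\in[0,t]$, where $t$ corresponds to $\phi=\pi/6$. Thus $P(0)=r$ and $P(t)=t$. The function $M(s):=\rho^{k-1}/2$ is decreasing because $k>1$. At the point $(P(s),s)$,
$$
b(s):=g_p=M(2P+s)=\rho^k\cos\phi,\qquad g_q=M(P+2s),
$$
and the definition of $\rho$ is equivalent to $b'=-M$, $b(0)=a$. By Lemma \ref{lem:transl},
$$
F:=a(p+q)-\int_0^tM'(s)\,\Lambda_s\,ds+M(t)\,\Lambda_t
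$$
is a translation. It has quadratic growth and $F(p,0)=ap$. An integration by parts gives $F_q=b(q)-M(q)(p-q)$ for $0<q<t$, and $F_q=b(t)$ for $q>t$. Hence
\begin{equation}\label{eq:Fthick}
F(p,q)=g(P(q),q)+b(q)\big(p-P(q)\big)\qquad\text{for }0\le q\le t,
\end{equation}
since both sides agree at $q=0$ and have the same $q$-derivative.

We check that $F\le g$. For $0\le q\le t$, \eqref{eq:Fthick} is a tangent line of the convex function $g(\cdot,q)$. For $q\ge t$, $F$ is the tangent plane of $g$ at $(t,t)$. For $q\le0$ we have $F=a(p+q)-M(0)pq$ with $M(0)=a/(2r)$, and the convexity of $g$ in $N^2$ gives
$$
g\ge ar+M(0)(N^2-r^2)=F+M(0)(p+q-r)^2 .
$$
Proposition \ref{prop:slice} now bounds $W_{min}(\xi)$ from below by $F(p,q)-\gamma f$. By \eqref{eq:Fthick}, this is the announced value.

\step{2}{The laminates}
On $[0,q]$, where $P(s)-s$ is bounded away from $0$, the functions $D(s):=F(s,s)$ and $\theta$ solve
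\begin{equation}\label{eq:ode}
D'=\frac{2\big(g(P(s),s)-D\big)}{P(s)-s},\quad D(0)=0,\qquad\qquad\theta'=-\frac{2\theta}{P(s)-s},\quad\theta(0)=1.
\end{equation}
The first equation follows from $D'=2b$ and \eqref{eq:Fthick}.

For large $n$, let $s_i:=iq/n$, $P_i:=P(s_i)$ and $\e_i:=(s_{i+1}-s_i)/(P_i-s_i)$. Split $(s_{i+1},s_{i+1})$ into $(P_i,s_{i+1})$ and $(s_i,s_{i+1})$, then the latter into $(s_i,P_i)$ and $(s_i,s_i)$, and continue down to $(0,0)$. For the probability measure so generated from $(s_i,s_i)$, let $\theta_i$ be the mass of the origin and $D_i$ the integral of $g$ over $\R^2\setminus\{0\}$. Then $\theta_0=1$, $D_0=0$ and
$$
\theta_{i+1}=(1-\e_i)^2\theta_i,\qquad D_{i+1}=\e_i\,g(P_i,s_{i+1})+\e_i(1-\e_i)\,g(P_i,s_i)+(1-\e_i)^2D_i .
$$
Up to errors $O(n^{-2})$ per step, this is Euler's scheme for \eqref{eq:ode}. Therefore $\theta_n$ and $D_n$ converge to the values of $\theta$ and $D$ at $s=q$.

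Finally, split $(p,q)$ into $(P(q),q)$ and $(q,q)$, and treat $(q,q)$ as above. The resulting laminates $\nu_n$ satisfy $\nu_n(\{0\})\to1-f$. Since $F(\cdot,q)$ is affine, they also satisfy $\int_{\R^2\setminus\{0\}}g\,d\nu_n\to F(p,q)$. Thus $\frac1m\int N^m\,d\nu_n\to F(p,q)-\gamma f$, and Lemma \ref{lem:real} applies.
\end{proof}

\section{Must a stronger phase strengthen the mixture?}\label{sec:strength}
We return to perfect plasticity and translate Theorem \ref{thm:plastic} into a statement about stresses. We then examine what survives at low contrast.

\subsection{The weakest yield surface}
The homogenized yield set of the mixture consists of those $\sigma\in\MD$ such that $\sigma:\xi\le H_S(\xi)$ for all $\xi\in\MD$. Let $\mathcal K_f$ be the intersection of these sets over all $S$ with $|S|=1-f$. It is symmetric about the origin, so it suffices to consider stresses whose eigenvalues $\sigma_1\ge\sigma_2\ge\sigma_3$ satisfy $\sigma_2\ge0$.

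\begin{proposition}
Let $\beta\ge2\alpha/\sqrt3$, and set $c:=2-\sqrt3$, $X:=(\sigma_1-\sigma_3)/\alpha$, $Y:=(\sigma_2-\sigma_3)/\alpha$. Then $\sigma\in\mathcal K_f$ if and only if $Y<1$ and
$$
X\le\begin{cases}
1&\text{if }Y\le\frac12,\\[1mm]
1-f+\frac f2\big(Y+\sqrt{3(1-Y^2)}\big)&\text{if }\frac12\le Y\le\frac{\sqrt3}2,\\[1mm]
1-\dfrac{c^2f}{4(1-Y)}&\text{if }\frac{\sqrt3}2\le Y<1.
\end{cases}
$$
\end{proposition}

\begin{proof}
We have $Y\le X\le2Y$. By von Neumann's trace inequality, the maximum of $\sigma:\xi$ over the matrices $\xi$ with eigenvalues $\pm(p,q,-p-q)$ is
$$
\alpha\max\{Xp+Yq,\ Xp+(X-Y)q\}=\alpha(Xp+Yq).
$$
By Theorem \ref{thm:plastic}, $\sigma\in\mathcal K_f$ if and only if $X\le\min_{0\le s\le1}\{h_f(1,s)-Ys\}$. The function $h_f(1,\cdot)$ is convex and $C^1$. Its derivative equals $\frac12$, $\frac{\sqrt3}2$ and $1-\frac c2\sqrt f$ at $s=0$, $f$ and $1$, respectively. For $Y\le1-\frac c2\sqrt f$, minimizing over the appropriate interval gives the three expressions above. For larger $Y$, both the minimum and the stated bound are smaller than $Y$, so that neither condition can hold.
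\end{proof}

As $f$ decreases from $1$ to $0$, $\mathcal K_f$ grows from the von Mises set of the weak phase to the circumscribed Tresca set. Uniaxial stresses correspond to $X=Y$, for which the condition is $X\le1-\frac c2\sqrt f$. This gives the tensile strength quoted in the introduction.

\subsection{Low contrast}

\begin{proposition}
If $\alpha<\beta\le2\alpha/\sqrt3$, then
\begin{equation}\label{eq:low}
H_{min}(\xi)\ge\alpha\|\xi\|+\frac{\sqrt3\,(\beta-\alpha)}{2-\sqrt3}\big(h_f(p,q)-\|\xi\|\big).
\end{equation}
For every $\beta>\alpha$ and $f\in(0,1)$, we have $H_{min}(\xi)=\alpha\|\xi\|$ if and only if $\det\xi=0$.
\end{proposition}

\begin{proof}
As an infimum of affine functions, $H_{min}(\xi)$ is concave in $\beta$. It equals $\alpha\|\xi\|$ at $\beta=\alpha$ and $\alpha h_f(p,q)$ at $\beta=2\alpha/\sqrt3$. This gives \eqref{eq:low}.

In view of Remark \ref{rem:shear}, it remains to check that $h_f>N$ when $q>0$. If $q\le fp$, this is the strict triangle inequality for $(p,q)=((1-f)p,0)+(fp,q)$. If $q\ge fp$, it follows from $f<1$ and
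$$
p+q-N=\frac{pq}{p+q+N}\le(2-\sqrt3)\sqrt{pq}.
$$
\end{proof}

\begin{remark}
The threshold in Theorem \ref{thm:plastic} is sharp. If $\beta<2\alpha/\sqrt3$ and $p=q>0$, the choice $v=0$ gives $H_{min}(\xi)\le\sqrt3\,\beta p$, which is less than $\alpha h_f(p,p)$ for small $f$.

On the other hand, $H_{min}(\xi)=\alpha h_f(p,q)$ at any given contrast provided that $q/(fp)$ is small enough. Indeed, by Lemma \ref{lem:F}(a), the proof only requires $\beta\ge\frac2{\sqrt3}\,\alpha\sqrt{1-B+B^2}$, and $B=g_q+P(1-g_p)/Q$ tends to $\frac12$ as $Q/P=q/(fp)\to0$. For $\beta<2\alpha/\sqrt3$ and general $\xi$, we do not know the value of $H_{min}(\xi)$.\hfill\P
\end{remark}

\section*{Appendix: an algebraic inequality}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\setcounter{section}{1}
\renewcommand{\thesection}{\Alph{section}}

We prove here the inequality used in Lemma \ref{lem:curve}. The notation is that of Subsection \ref{sub:thin}, so that $0\le k\le1$.

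\begin{lemma}\label{lem:alg}
Let $(P,Q)$ be a contact pair with $P>Q$ and $N(P,Q)=1$. Then $T:=(2a-2P-Q)/Q$ satisfies
$$
\Pi(T):=T^2+\big(2k-3(1-k)PQ\big)T-3k\le0 .
$$
\end{lemma}

\begin{proof}
Since $P^2+PQ+Q^2=1$, we have $3PQ<1$, $P>1/\sqrt3$ and $(2P+Q)^2=4-3Q^2>3$. Consequently
\begin{equation}\label{eq:delta}
0<\delta:=2-2P-Q=\frac{3Q^2}{2+2P+Q}\le\frac32PQ^2 .
\end{equation}
By Lemma \ref{lem:pair}, $T>0$. As $\Pi$ is convex and $\Pi(0)\le0$, it is enough to find a root $T_0\ge T$ of $\Pi$.

If $k=0$, then $a=1$ and $T=\delta/Q\le3PQ$, so that $T_0=3PQ$ will do.

Let $k>0$. Since $\Pi(3PQ)=3k(3PQ-1)(PQ+1)<0$ and $\Pi(1)=(1-k)(1-3PQ)\ge0$, there is a root $T_0\in(3PQ,1]$. By \eqref{eq:delta}, $\e:=\frac12(T_0Q-\delta)$ is positive. The inequality $T\le T_0$ is equivalent to $a\le1+\e$. Since $a=r^k$ and the function $J$ in \eqref{eq:J} is increasing on $[1,+\infty)$, we must show that $J\big((1+\e)^{1/k}\big)\ge0$. Because $1+1/k\ge2$, Taylor's formula gives
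$$
J\big((1+\e)^{1/k}\big)=\frac k{k+1}\big((1+\e)^{1+1/k}-1\big)-\frac{PQT_0}2\ge\e+\frac{\e^2}{2k}-\frac{PQT_0}2=\frac Z{8k},
$$
where
$$
Z:=(T_0Q-\delta)^2-4k\big(\delta-T_0Q(1-P)\big).
$$
Set $d:=3-(2+3PQ)T_0>0$. The equation $\Pi(T_0)=0$ reads $kd=T_0(T_0-3PQ)$. We use it to eliminate $k$ from $Zd$. Expanding, and using $P^2+PQ+Q^2=1$, we obtain
$$
Zd=(1-T_0)\Big[Q(3PQ^2-2\delta)\,T_0^2+\big(6Q\delta(2P-1)+(1-3PQ)\delta^2\big)T_0+3\delta^2\Big].
$$
All the coefficients in the bracket are non-negative, by \eqref{eq:delta}, $P>1/2$ and $3PQ<1$. Hence $Z\ge0$.
\end{proof}

\end{document}
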